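# On the Absence of a First-Order Freezing Line for the Laughlin Liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phase diagrams for the freezing of a fractional Hall liquid are usually built by locating the crossing of a liquid and a solid free energy. We prove that for Coulomb electrons in the lowest Landau level the exact free energy is continuously differentiable in the filling factor at every positive temperature. No assumption is made about the competing phases. It follows that a line of latent heat can only be an isotherm. Of the reentrant boundary found by Chan and MacDonald, only points of zero slope, such as the freezing and remelting tips, can remain first order.

## 1. Introduction

In a strong magnetic field Laughlin's liquids [1] compete with the Wigner crystal, and near filling factor $\nu=1/5$ their energies are very close [2]. Chan and MacDonald [3] assumed the transition to be strongly first order and compared a gas of free quasiparticles with a harmonic solid. They obtained a boundary in the $(\nu,T)$ plane across which the liquid can freeze on heating and then remelt. Platzman and Price [4] had found thermal freezing from the magnetoroton spectrum. Later work has refined the energies [5], mapped and imaged the melting [6], and extended the entropy comparison to other Hall states [7].

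The first-order assumption has been challenged. Jamei, Kivelson and Spivak [8], following Ref. [9], argued that with a $1/r$ interaction an interface between two compressible phases of unequal chemical potential has negative energy. Their argument and its developments [10] presuppose a local energy functional, a finite surface tension and a finite compressibility. The closest rigorous result we know, due to Biskup, Chayes and Kivelson [11], concerns classical Ising spins with summable interactions.

These premises cannot be taken for granted in a Landau level. A state cannot be compressed by rescaling it, because the magnetic length is fixed. At $T=0$ the fractional Hall effect itself is a jump in the chemical potential.

Here we settle the question for $T>0$ from the microscopic Hamiltonian.

**Theorem.** *Let $f(\nu,T)$ be the free energy per flux quantum of spin-polarized Coulomb electrons in the lowest Landau level, defined in Eq. (5). Then $\mu=\partial f/\partial\nu$ exists and is jointly continuous for $0<\nu<1$ and $T>0$.*

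In Section 2 we define the model and the costs $\mu_\pm$ of adding and removing charge. In Section 3 we turn the stripe idea of Ref. [8] into a many-electron trial state, which shows that $\mu_-\le\mu_+$ between any two equilibrium states. In Section 4 we prove a sum rule which gives $\mu_+=\mu_-$ within each state. The theorem and its consequences for freezing follow in Section 5, and Section 6 is a summary.

## 2. Thermodynamics of the Uniform States

We set $\ell=e^2/\ell=\hbar=k_B=1$. Constants $C$ may change from line to line. They are locally uniform in $(\nu,T)$ and independent of all cutoffs.

**The model.** To allow for the width of the layer we take $V(r)=\mathbb E(r^2+\zeta^2)^{-1/2}$, where the vertical separation $\zeta$ is random with $\mathbb E|\zeta|<\infty$. The ideal layer has $\zeta=0$. We cut off the range by writing

$$V_L(r)=\int_{1/L}^\infty\chi(u)e^{-u^2r^2}du,\qquad \chi(u)=\tfrac{2}{\sqrt\pi}\,\mathbb E\,e^{-u^2\zeta^2}.\tag{1}$$

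The Fourier transforms $v_L$ increase to $v(q)=2\pi|q|^{-1}\mathbb E e^{-|q\zeta|}$. Put $W(q)=v(q)e^{-q^2/2}$.

Let $P$ be the Landau level projector and $K$ its kernel, so that $|K(x,y)|=e^{-|x-y|^2/4}/2\pi$. Let $U_q=e^{iq\cdot\mathbf R}$, where $\mathbf R=(X,Y)$ is the guiding center. The field $\psi(x)$ is a bounded element of the fermion algebra $\mathcal A$. The operator $c_x=\sqrt{2\pi}\,\psi(x)$ annihilates the coherent state $|x\rangle$, and we write $c=c_0$ and $n=\psi^\dagger\psi$. The second quantization of a one-body operator $b$ is $\rho(b)$, and $\rho(p)=\int p\,n$ for a function $p$. Gauge-invariant operators are called neutral.

A state $\omega$ is *uniform* if it is invariant under magnetic translations. Crystals and mixtures are included, after averaging over their position. The one-body density matrix of a uniform state is $\nu$ times the identity. With $\delta n=n-\nu/2\pi$, define measures $S$, $\bar S$ and $\Xi$ by

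$$\omega(\delta n(x)\delta n(y))=\int e^{iq\cdot(x-y)}dS,\qquad d\bar S=e^{q^2/2}dS=\frac{\nu(1-\nu)}{(2\pi)^3}d^2q+d\Xi .$$

Thus $\Xi$ is the fourth cumulant of the fields. For $b=PpP$, and by density for all trace-class $b$,

$$\operatorname{Var}_\omega\rho(b)=(2\pi)^2\int|\operatorname{tr}bU_q|^2\,d\bar S.\tag{2}$$

Taking $b=U_{q_0}^\dagger|0\rangle\langle0|$ shows that $\bar S$ has uniformly bounded mass on unit discs. With a neutralizing background, the energy per flux quantum is

$$e(\omega)=\pi\int v\,dS-\nu\epsilon_x=e_c-\nu^2\epsilon_x,\qquad e_c=\pi\int W\,d\Xi,\tag{3}$$

where $\epsilon_x=\pi\int V(r)|K(r,0)|^2d^2r$. For the ideal layer $\epsilon_x=\sqrt{\pi/8}$.

**Entropy.** The orbitals $1_{[j,j+1)}(X)e^{2\pi ikX}$ form an orthonormal basis and are permuted by commuting magnetic translations. They turn the system into lattice fermions with one site per flux quantum. We call the sites with a given $j$ a column.

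We use the following standard facts [12,13] about gauge-invariant, lattice-invariant states. The entropy per site $s(\omega)\in[0,\ln2]$ is the infimum of its values on rectangles, and is affine and upper semicontinuous. It is Legendre dual to the pressure: for neutral self-adjoint $h\in\mathcal A$,

$$\ln2+\lim_\Lambda|\Lambda|^{-1}\ln\operatorname{Tr}e^{-\sum_{i\in\Lambda}h_i}=\max_\omega\,[s(\omega)-\omega(h)].\tag{4}$$

Here Tr is the normalized trace and $h_i$ are the lattice translates of $h$. By this duality $s$ is unchanged by arbitrary translations. We define

$$f(\nu,T)=\inf\{e(\omega)-Ts(\omega):\ \omega\text{ uniform with filling }\nu\}.\tag{5}$$

We will see that this is the usual electron-gas prescription: take the thermodynamic limit with $V_L$, subtract the Hartree energy, and let $L\to\infty$.

**Cutoff equilibrium states.** Since $V_L$ is integrable, its Dyson series defines a dynamics $\tau^L_t$ on $\mathcal A$. Take the grand canonical Gibbs states of large discs, average them over translations, and pass to a limit. The limit is uniform and isotropic and obeys the KMS condition. It is tangent to the pressure by the Peierls–Bogoliubov inequality, so it attains the maximum in Eq. (4). Varying the chemical potential and taking mixtures gives every filling.

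We thus have isotropic KMS states $\omega_L$ which solve the problem (5) for $V_L$. The uncorrelated state has maximal entropy, so $e_c(\omega_L)\le0$ in the cutoff model and

$$\int v_L\,dS_L\le C.\tag{6}$$

For a KMS state let $\Omega$ be the GNS vector, $\mathcal L$ the generator of the dynamics, and $\Delta=e^{-\mathcal L/T}$ the modular operator. Let $m_A$ be the spectral measure of $\mathcal L$ in $A\Omega$. Detailed balance reads $dm_{A^\dagger}(-E)=e^{-E/T}dm_A(E)$.

With $\Phi=V_L*\delta n$, the equation of motion is

$$[\psi(z),H]=\int K(z,w)\Phi(w)\psi(w)\,dw+\text{const}\cdot\psi(z).\tag{7}$$

Multiply by $\psi^\dagger(z)$ on either side and use translation invariance. The constant cancels in the combination

$$(1-\nu)\int E\,dm_c+\nu\int E\,dm_{c^\dagger}=-2e_c(\omega_L).\tag{8}$$

Detailed balance bounds the negative part of each integral by $T$. Hence

$$\int|E|\,(dm_c+dm_{c^\dagger})\le C.\tag{9}$$

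**Adding and removing charge.** For any state put

$$r(A;\lambda)=\sup_B\,[2\operatorname{Re}\omega(B^\dagger A)-\omega(BB^\dagger)-\lambda\omega(B^\dagger B)],$$

$$I(A)=\int_0^\infty\Big[r(A;\lambda)-\frac{\omega(A^\dagger A)}{1+\lambda}\Big]d\lambda.\tag{10}$$

When $\Omega$ is separating, $r=\langle A\Omega,(\Delta+\lambda)^{-1}A\Omega\rangle$ and $I=-\langle A\Omega,\ln\Delta\,A\Omega\rangle$ [14]. In a finite system $I(A)$ is therefore the rate of change of entropy under $\dot\varrho=A\varrho A^\dagger-\frac12\{A^\dagger A,\varrho\}$.

The choice $B=A/(1+\lambda)$ bounds the integrand below by $-\|A\|^2/(1+\lambda)^2$. It follows that $I\ge-\|A\|^2$ and that $I$ is lower semicontinuous in the state. Moreover $I$ decreases on restriction to a subalgebra, and is the limit of its values on growing rectangles.

Now couple each orbital, through a beam splitter of reflectivity $\theta$, to a full or an empty reservoir orbital. This changes $\nu$ by $\theta(1-\nu)$ or $-\theta\nu$ and multiplies $\Xi$ by $(1-\theta)^2$. On even states it is the same as running the jumps $A=c_i^\dagger$ or $A=c_i$ on every site for a time $-\ln(1-\theta)$. Since $I\ge-1$, the entropy falls by at most $O(\theta)$. So $f$ is locally Lipschitz in $\nu$, as it plainly is in $T$.

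Let $\mathcal G(\nu,T)$ be the set of weak limits of states $\omega_L$ with $L\to\infty$ and $(\nu_L,T_L)\to(\nu,T)$. Monotonicity in $L$, lower semicontinuity and the continuity of $f$ show that these states attain the infimum (5), and that the cutoff free energies converge to $f$.

For $\omega\in\mathcal G$ the vector $\Omega$ is separating for the weak closure $\mathcal M$ of $\mathcal A$. To see this, smooth $c$ in time with a Gaussian. By Eq. (9) this changes $c\Omega$ by at most $\varepsilon$, and by the KMS condition the smoothed vector is produced by an element of the commutant of norm at most $C_\varepsilon$. Thus

$$\|Bc\,\Omega\|\le\varepsilon\|B\|+C_\varepsilon\|B\Omega\|$$

uniformly in $L$, and likewise for all $c_x$ and $c_x^\dagger$. These bounds pass to $\omega$ and, by Kaplansky density, to $B\in\mathcal M$. So $B\Omega=0$ forces $B$ to annihilate every monomial applied to $\Omega$, and $B=0$.

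Tomita–Takesaki theory [13] now supplies $\Delta$, $\mathcal L=-T\ln\Delta$ and $m_A$ for $\omega$. By Eq. (9) and semicontinuity, $I(c)$ and $I(c^\dagger)$ are finite. They are the same for every normalized orbital, because $r$ is a quadratic form invariant under the irreducible magnetic translations.

Given $\varepsilon$, choose a rectangle on which these two rates are within $\varepsilon$ of their limits. The beam splitters change the state on that rectangle by $O(\theta)$. Hence they raise the entropy per site by at least $\theta I-o(\theta)$. It follows that

$$f(\nu+\delta,T)\le f(\nu,T)+\delta\,\mu_\pm(\omega)+o(|\delta|)\qquad(\pm\delta>0),\tag{11}$$

where

$$\mu_+=-2\nu\epsilon_x-\frac{2e_c+TI(c^\dagger)}{1-\nu},\qquad \mu_-=-2\nu\epsilon_x+\frac{2e_c+TI(c)}{\nu}.\tag{12}$$

## 3. Thermodynamics of Striped Mixtures

Take any two states $\omega_+,\omega_-\in\mathcal G(\nu,T)$. We join them in stripes and move charge from $\omega_-$ to $\omega_+$. The charge profile falls off as the inverse distance from an interface, as in Ref. [8]. We control the interface energy by averaging over the cuts, in the spirit of Ref. [15].

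**The trial state.** Cut the $X$ axis at Poisson points of small intensity $\kappa$. Give each stripe an independent sign $\sigma=\pm1$, and fill it with an independent copy of $\omega_\sigma$ restricted to that stripe. The function $\sigma(X)$ has covariance $e^{-\kappa|X-X'|}$ and spectral density $\Pi_\kappa(k)=\kappa/[\pi(\kappa^2+k^2)]$. For fixed $\eta\ge0$ set

$$\delta(X)=\eta\int\frac{\sigma(X)-\sigma(X')}{(X-X')^2+1/\kappa}\,dX'.$$

This has the sign of $\sigma$. Its size and its total variation within a stripe are $O(\kappa^{1/2})$, and

$$\delta_*\equiv\mathbb E|\delta|=\mathbb E\,\sigma\delta=\eta\kappa\ln(1/\kappa)+O(\kappa).\tag{13}$$

Let $\bar\delta$ be the average of $\delta$ over each column, with the grid of columns randomly offset. In each column apply the beam splitter that changes the filling by $\bar\delta$. Averaging over all the randomness gives a uniform state $\tilde\omega$ of filling $\nu$. The mean reflectivities $\theta_\pm=\mathbb E[\theta\,1_{\sigma=\pm}]$ are, up to $O(\kappa^{3/2})$,

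$$\theta_+=\frac{\delta_*}{2(1-\nu)},\qquad\theta_-=\frac{\delta_*}{2\nu}.$$

**Entropy.** By concavity it suffices to fix the pattern. Discarding the columns that contain a cut costs $O(\kappa)$ per site. The remaining state, before the charge transfer, is a product over rectangles, each with at least its bulk entropy per site. The rectangle used in deriving Eq. (11) fits inside a stripe around all but a fraction $O(\kappa)$ of the sites. At the other sites we use $I\ge-1$. Therefore

$$s(\tilde\omega)\ge\tfrac12s(\omega_+)+\tfrac12s(\omega_-)+\theta_+I_{\omega_+}(c^\dagger)+\theta_-I_{\omega_-}(c)-o(\delta_*)-C\kappa.\tag{14}$$

**Energy.** The variance of $\rho(b)$ in $\tilde\omega$ has three parts.

The first comes from pair contractions. It replaces $\nu(1-\nu)$ in $\bar S$ by $\nu(1-\nu)-\mathbb E\,\bar\delta(X)\bar\delta(X+q_y)$, and so changes the energy by $O(\kappa)$.

The second is the Hartree energy of $\bar\delta$. The profile $\delta$ is obtained from $\sigma$ by the Fourier multiplier $\eta J$, where $J(k)=\pi\sqrt\kappa\,(1-e^{-|k|/\sqrt\kappa})\le\pi|k|$. Its Hartree energy is at most

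$$\frac{\eta^2}2\int\frac{J^2}{|k|}\Pi_\kappa\,dk\le\frac{\pi\eta^2}{2}\int J\,\Pi_\kappa\,dk=\frac{\pi\eta}2\delta_*.$$

The difference $\bar\delta-\delta$ is the derivative of a stationary function of size $O(\kappa^{1/2})$, so its Hartree energy is $O(\kappa)$. The second part is thus at most $\pi\eta\delta_*+C\kappa$.

The third is the sum of the fourth cumulants of the stripes. Let $\alpha(X)$ equal $\sqrt{1-\theta(X)}$ on a given stripe and zero elsewhere. That stripe contributes Eq. (2) with $\Xi_\sigma$ in place of $\bar S$ and $\alpha b\alpha$ in place of $b$. Let $a(k,q_y)$ be the Fourier transform of $\alpha(X+q_y/2)\alpha(X-q_y/2)$. Averaging over the position of the stripe with Plancherel's formula gives the energy

$$\pi\sum_\pm\int d\Xi_\pm(q)\int M_\pm(k,q_y)\,W(q+k\hat x)\,dk,\qquad M_\pm=\frac\kappa{2\pi}\,\mathbb E_0\big[|a|^2\,1_{\sigma=\pm}\big].\tag{15}$$

Here $\mathbb E_0$ refers to a typical stripe, whose width $l$ is exponential with mean $1/\kappa$.

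For $\eta=0$ one finds $M_\pm=M_0\equiv\frac12e^{-\kappa|q_y|}\Pi_\kappa(k)$. For $\eta>0$ the bounds on size and variation change $a$ by at most $C\kappa^{1/2}\min(l,1/|k|)$. Together with Plancherel's formula this gives

$$|M_\pm-M_0|\le C\kappa^{1/2}\Pi_\kappa,\qquad\int(M_\pm-M_0)\,dk=-2\theta_\pm+O\big(\kappa(1+|q_y|)\big).\tag{16}$$

Since $\Xi_\pm$ are isotropic, we may average over the direction $\varphi$ of $q$. Denote this average by $\langle\cdot\rangle$. Put $\varpi(q)=|q|^{-1}(1+q^2)^{-1}$, which is integrable against $|\Xi_\pm|$. Then

$$\Big\langle e^{-\kappa|q_y|}\int\Pi_\kappa\,W(q+k\hat x)\,dk\Big\rangle=W(q)-d_\kappa(q)+O(\kappa\varpi),\tag{17}$$

$$\Big\langle\int\Pi_\kappa\,|W(q+k\hat x)-W(q)|\,dk\Big\rangle\le C\kappa^{1/2}(1+|q|^{-1/2})\varpi,\tag{18}$$

where

$$d_\kappa(q)=2\pi\big\langle|q|^{-1}-(q^2+\kappa^2\cos^2\varphi)^{-1/2}\big\rangle\ge0.$$

We check these estimates in two ranges.

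For $|q|\le1$, write $W=2\pi/|q|+W_1$. Convolution with $\Pi_\kappa$ multiplies $1/r$ by $e^{-\kappa r|\cos\varphi|}$, which produces $-d_\kappa$ exactly. The function $W_1$ is bounded and has second derivatives $O(q^{-2})$. Its error is therefore at most $C\int\Pi_\kappa\min(1,k^2/q^2)\,dk\le C\kappa/|q|$. The factor $e^{-\kappa|q_y|}$ is $1-O(\kappa)$. Splitting at $|k|=|q|/2$ bounds the left side of Eq. (18) by $C|q|^{-1}\min\{1,(\kappa/|q|)\ln(2+|q|/\kappa)\}$, which suffices.

For $|q|>1$, Taylor expansion handles $|k|\le|q|/2$, with Gaussian decay in $q$. The remaining $k$ contribute at most $C\kappa q^{-2}e^{-q_y^2/4}(1+\ln_+|q_y|^{-1})$. The angular average of this is $O(\kappa|q|^{-3})$.

**Consequences.** Note that $\int d_\kappa\,d^2q=O(\kappa)$ and that $d_\kappa\ge C^{-1}|q|^{-1}$ for $|q|\le\kappa$.

First take $\eta=0$ and $\omega_\pm=\omega$. The free energy of $\tilde\omega$ is at most $f-\pi\int d_\kappa\,d\bar S+C\kappa$, and it cannot be less than $f$. Hence every $\omega\in\mathcal G$ obeys

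$$S(\{|q|\le k\})\le Ck^2.\tag{19}$$

This makes the right side of Eq. (18) integrable against $|\Xi_\pm|$. For $\eta>0$, Eqs. (15)–(18) then give

$$e(\tilde\omega)\le\sum_\pm\big[\tfrac12e(\omega_\pm)-2\theta_\pm e_c(\omega_\pm)\big]+\pi\eta\delta_*+C\kappa.$$

Combining this with Eqs. (12) and (14), we obtain

$$0\le\tfrac12\delta_*\big[\mu_+(\omega_+)-\mu_-(\omega_-)+2\pi\eta+o(1)\big]+C\kappa.$$

By Eq. (13), $\kappa/\delta_*\to0$ as $\kappa\to0$. Taking this limit and then $\eta\to0$ yields

$$\mu_-(\omega_-)\le\mu_+(\omega_+)\qquad\text{for all }\omega_\pm\in\mathcal G(\nu,T).\tag{20}$$

## 4. Thermodynamics of Charge Transfer

Equation (20) says little if $\mu_+$ exceeds $\mu_-$, as it would in an incompressible state. We now show that every $\omega\in\mathcal G$ satisfies the sum rule

$$T\big[(1-\nu)I(c)+\nu I(c^\dagger)\big]=-2e_c.\tag{21}$$

By Eq. (12), this is exactly the statement $\mu_+=\mu_-$.

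Equation (8) is the same identity at finite $L$, but semicontinuity preserves only one inequality as $L\to\infty$. The difficulty is that a charged operator feels potential fluctuations from arbitrarily far away. We therefore study the neutral pair $A_a=c_a^\dagger c_0$ and separate its two members afterwards. The idea of recovering charged information from neutral observables goes back to Ref. [16].

For $\Gamma(z,z')=\psi^\dagger(z)\psi(z')$, Eq. (7) gives

$$[H,\Gamma(z,z')]=\iint K(w,z)K(z',w')\,\psi^\dagger(w)[\Phi(w)-\Phi(w')]\psi(w')\,dw\,dw'.\tag{22}$$

Because $\|PV_LP\|\le C$, moving $\Phi$ through a field operator produces only a bounded field operator. In $\omega_L$ we have

$$\|(\Phi(x)-\Phi(0))\Omega\|^2=\int v_L^2\,|e^{iq\cdot x}-1|^2\,dS_L\le Cx^2.\tag{23}$$

By Eq. (19) and the weak convergence of $S_L$, the upper limit of this quantity as $L\to\infty$ is at most $C\ln(2+|x|)$. Equations (22) and (23) show that, for each neutral polynomial $A$ in the fields, $m_A$ has a second moment bounded uniformly in $L$.

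**(a) Neutral spectra converge.** We first need a bound of Lieb–Robinson type [17]. Let $u\le1/R\le1/2$, and define

$$N_{u,y}=\int e^{-2u^2|x-y|^2}\delta n(x)\,dx,\qquad h(z)=e^{-u|z-y|},$$

$$D(t)=\sup_{z,z'}\frac{\|[N_{u,y},\tau_t^R\Gamma(z,z')]\|}{h(z)\,e^{|z-z'|}}.$$

To make $D$ finite a priori, replace $h$ by $\max(h,\varepsilon)$ and remove $\varepsilon$ at the end. The gradient of the Gaussian is at most $Cuh$, so $D(0)\le Cu$. Since $|\nabla V_R|\le Cr^{-2}e^{-2r/R}$,

$$\int|V_R(z-x)-V_R(z'-x)|\,h(x)\,dx\le C\ln R\;h(z)\,e^{|z-z'|},\tag{24}$$

and the same holds with $h=1$.

In Eq. (22) move the potentials to the left. Three kinds of term result:

1. $[\Phi(z)-\Phi(z')]\,\Gamma(z,z')$;
2. a Gaussian-weighted integral of $[\Phi(w)-\Phi(z)-\Phi(w')+\Phi(z')]\,\Gamma(w,w')$;
3. reordering terms, which are integrals of bilinears near $(z,z')$ with Gaussian tails and bounded total weight.

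Commute the time-evolved equation with $N_{u,y}$. One part of the first term multiplies the commutator on the left by a self-adjoint operator. It generates a unitary and does not change the norm. By Eq. (24), every other contribution is at most $C\ln R\,D(t)\,h(z)e^{|z-z'|}$. Gronwall's inequality and the Leibniz rule now give, for each neutral polynomial $A$,

$$\|[N_{u,y},\tau^R_tA]\|\le C_A\,u\,e^{-u|y|}R^{C|t|},\tag{25}$$

with an exponent independent of $A$.

On neutral operators, Eq. (1) gives

$$[H_L-H_R,B]=\frac2\pi\int_{1/L}^{1/R}\chi(u)u^2\,du\int dy\,\{N_{u,y},[N_{u,y},B]\}.$$

For $B=\tau^R_tA$ this converges in norm by Eq. (25). Duhamel's formula expresses $Y=\tau^L_tA-\tau^R_tA$ as $Y_1+Y_2$, with $N_{u,y}$ standing on the right in $Y_1$ and on the left in $Y_2$. Equation (6) says that $\int_{1/L}^\infty\chi u^2\|N_{u,0}\Omega\|^2du\le C$. Using the stationarity of $\omega_L$ and Cauchy–Schwarz, we get

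$$\|Y_1\Omega\|+\|Y_2^\dagger\Omega\|\le C_A|t|\,R^{C|t|}\int_{1/L}^{1/R}\chi\,u\,\|N_{u,0}\Omega\|\,du\le C_A|t|\,R^{C|t|-1/2}.\tag{26}$$

For $|t|$ less than a fixed $t_0$ this tends to zero as $R\to\infty$, uniformly in $L>R$.

To bound $Y\Omega$ itself, write

$$\|Y\Omega\|^2=2\operatorname{Re}\langle\tau^L_tA\,\Omega,Y\Omega\rangle-\omega_L\big((\tau_t^L-\tau_t^R)(A^\dagger A)\big).$$

The last term is small by Eq. (26) for $A^\dagger A$. In the first term, truncate $\tau^L_tA\,\Omega$ to energies $|E|\le E_0$, using the second-moment bound. For the truncated vector $\xi$,

$$|\langle\xi,Y\Omega\rangle|\le\|\xi\|\big(\|Y_1\Omega\|+e^{E_0/2T}\|Y_2^\dagger\Omega\|\big).$$

So $Y\Omega$ is uniformly small, and likewise $Y^\dagger\Omega$.

Thus, for $|t|\le t_0$ and large $L$, $\tau_t^LA$ is arbitrarily close to a fixed neutral element of $\mathcal A$ in the norm $\|B\Omega\|+\|B^\dagger\Omega\|$. By density this holds for all neutral $A$. The norm is invariant under $\tau^L$, so iteration extends the statement to all $t$.

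The supremum defining $r(A;\lambda)$ in $\omega_L$ is reached at the vector $(e^{-\mathcal L/T}+\lambda)^{-1}A\Omega$. The measures $m_A$ and $m_{A^\dagger}$ are tight, so this vector is uniformly approximated by finite combinations of the $\tau^L_tA$. It is therefore approximated by an $L$-independent element of $\mathcal A$. Hence $r_\omega\ge\limsup r_{\omega_L}$, and lower semicontinuity gives the reverse inequality. We conclude that $m_A$ in $\omega_L$ converges weakly to $m_A$ in $\omega$.

**(b) The pair spectrum has uniformly small tails.** We claim that in $\omega$, uniformly in $a$,

$$m_{A_a}([E,2E])\le CE^{-2}\ln E\qquad(E\ge2).\tag{27}$$

The reason is that a large potential difference would empty one neighborhood or fill the other, and Eq. (19) makes this rare.

Work in $\omega_L$, and put $Q=\Phi(a)-\Phi(0)=\rho(p)$ with $p=V_L(\cdot-a)-V_L$. Let $\vartheta(w)=(1+|w|)^{-1}+(1+|w-a|)^{-1}$, and let $\bar p_w$ be the mean of $p$ on the unit disc about $w$. The bound $|\nabla V_L|\le Cr^{-2}$ gives

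$$\|(PpP-\bar p_w)|y\rangle\|\le C\vartheta(w)^2(1+|y-w|)^3.$$

Hence $\|[Q,n(w)]\|\le C\vartheta(w)^2$ and $\|[Q,\Phi(w)]\|\le C\vartheta(w)^{1/2}$.

Equation (7) and the reproducing property of $K$ give

$$[Q,H]=\iiint K(y,w)K(w,y')\,\psi^\dagger(y)\,\Theta\,\psi(y')\,dy\,dw\,dy',$$

$$\Theta=[p(y)-p(w)][\Phi(w)-\Phi(y')]-[p(w)-p(y')][\Phi(y)-\Phi(w)].$$

Fix $y-w$ and $y'-w$. Each term is then an integral over $w$ of a difference $p(w+d)-p(w)$ against the translates of one operator. Since $|\hat p(q)(e^{iq\cdot d}-1)|\le4\pi|d|$, the spectral theorem for translations and Eq. (23) give $\|[H,Q]\Omega\|\le C$.

Next conjugate the integrand by $e^{isQ}$. The phases $e^{\pm is\bar p_w}$ of the two fields cancel. By the preceding bounds, the action on $\Omega$ of $\psi^\dagger(\Phi-\Phi)\psi$ changes by at most $C|s|\vartheta(w)^{1/2}$, times polynomial factors that the Gaussian kernels absorb. The differences of $p$ supply a further factor $\vartheta^2$, and $\int\vartheta^{5/2}\le C$. So $\|[H,Q]e^{isQ}\Omega\|\le C(1+|s|)$, and

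$$\|[H,e^{isQ}]\Omega\|\le C|s|(1+|s|).$$

Now let $A=c_y^\dagger c_{y'}$ with $|y-a|\le E$ and $|y'|\le E$. In the upper limit $L\to\infty$, which is understood from here on, Eqs. (22) and (23) give

$$\|([H,A]-AQ)e^{isQ}\Omega\|\le C(\sqrt{\ln E}+|s|).$$

Differentiating $e^{-is\mathcal L}Ae^{isQ}\Omega$ in $s$ yields

$$\|e^{it\mathcal L}A\Omega-Ae^{itQ}\Omega\|\le C|t|(\sqrt{\ln E}+t^2).$$

By Fourier transformation, for every smooth compactly supported $g$,

$$\|g(\mathcal L/E)A\Omega-A\,g(Q/E)\Omega\|\le C_g\varepsilon_E,\qquad\varepsilon_E=\sqrt{\ln E}/E.\tag{28}$$

Take $g$ supported in $(-\infty,-\frac12]$. Detailed balance makes the first vector exponentially small in $E$. So $\xi=g(Q/E)\Omega$ obeys $\|A\xi\|^2\le C\varepsilon_E^2$.

Average this inequality over $y$ and $y'$ with smooth weights of radius $E$. The average of $A^\dagger A$ is $(1-\bar n_a)\bar n_0+O(E^{-2})$, where $\bar n_a$ and $\bar n_0$ are the averaged occupations. Equation (19) gives $\|(\bar n-\nu)\Omega\|\le C/E$, and we also have $\|[\bar n,g(Q/E)]\|\le C/E$. Therefore

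$$\nu(1-\nu)\|\xi\|^2\le C\varepsilon_E^2+C\|\xi\|/E,$$

and $\|\xi\|\le C\varepsilon_E$.

Exchanging $a$ and $0$ reverses the sign of $Q$, so the same bound holds for $g$ supported in $[\frac12,\infty)$. Inserting it in Eq. (28) and using (a) proves Eq. (27).

**(c) The mean energy of the pair.** Let $E_a=\int E\,dm_{A_a}$ in $\omega$. Inversion about $a/2$ exchanges $A_a$ and $A_a^\dagger$. By (a) and the second-moment bound,

$$2E_a=\lim_L\omega_L([A_a^\dagger,[H,A_a]]).$$

This is an oscillator strength of the kind evaluated by Girvin, MacDonald and Platzman [18]. Put $b_q=[U_q,|a\rangle\langle0|]$. Expanding the double commutator and using the polarized form of Eq. (2), we find

$$2E_a=\int\frac{d^2q}{(2\pi)^2}\,W\,\tfrac12\omega\big(\{\rho(b_q)^\dagger,\rho(b_q)\}\big)-2\pi\int W\operatorname{tr}(b_q^\dagger b_q)\,d\bar S.\tag{29}$$

Here $\operatorname{tr}b_q^\dagger b_q=2-2e^{-q^2/2}\cos(q\cdot a)$. It vanishes quadratically at $q=0$, which justifies the limit $L\to\infty$.

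Average over $a$ in a growing disc, and denote the limit by a bar. The trace averages to $2$ for $q\ne0$. The operator $\rho(b_q)$ is a difference of two pair operators, each of which contributes $\nu(1-\nu)$ by the mean ergodic theorem. Their cross terms carry a phase $e^{\pm iq\cdot a}$ and average to zero. Both statements use the fact that $\bar S$ has no atoms, which follows from isotropy and Eq. (19). Dominated convergence gives

$$\overline{E_a}=-2\pi\int W\,d\Xi=-2e_c.\tag{30}$$

**(d) Separating the pair.** Let $\tau_t$ be the flow generated by $\mathcal L$ in $\omega$. By Tomita's theorem it is an automorphism of $\mathcal M$, and it commutes with translations because they preserve $\omega$. Thus

$$G_a(t)\equiv\int e^{itE}dm_{A_a}=\omega\big(c^\dagger\,c_a\tau_t(c_a^\dagger)\,\tau_t(c)\big).$$

Translation averages of a neutral element of $\mathcal M$ converge strongly, by the mean ergodic theorem and the separating property. The limit is central, since distant translates of even elements of $\mathcal A$ commute asymptotically with $\mathcal A$.

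Let $Z_t$ be the average of $c_a(\tau_tc_a^\dagger-c_a^\dagger)$. The average of $c_a^\dagger c_a$ is the number $\nu$, so

$$\overline{G_a}(t)=(1-\nu)\,\omega(c^\dagger\tau_tc)+\nu\,\omega\big(c(\tau_tc^\dagger-c^\dagger)\big)+\omega\big(Z_t\,c^\dagger(\tau_tc-c)\big).$$

The last term is at most $\|(\tau_tc^\dagger-c^\dagger)\Omega\|\,\|(\tau_tc-c)\Omega\|$. This is $o(t)$, because $m_c$ and $m_{c^\dagger}$ have finite first absolute moments. Therefore

$$\overline{G_a}'(0)=iT[(1-\nu)I(c)+\nu I(c^\dagger)].$$

On the other hand, Eq. (27) and detailed balance give $G_a(t)=G_a(0)+itE_a+o(t)$ uniformly in $a$. So the same derivative equals $i\overline{E_a}$. With Eq. (30) this proves the sum rule (21).

## 5. The Liquid-Solid Phase Boundary

We can now prove the theorem. By Eq. (21), each $\omega\in\mathcal G(\nu,T)$ has a single chemical potential $\mu_+=\mu_-$. Applying Eq. (20) in both orders shows that all these states share the same value,

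$$\mu(\nu,T)=-2\nu\epsilon_x+T\,[I(c)-I(c^\dagger)].\tag{31}$$

Let $(\nu_j,T_j)\to(\nu,T)$ and choose $\omega_j\in\mathcal G(\nu_j,T_j)$. A subsequence converges, and a diagonal argument puts its limit $\omega$ in $\mathcal G(\nu,T)$. Both $e$ and $-Ts$ are lower semicontinuous and their sum converges, so $e_c(\omega_j)\to e_c(\omega)$. Lower semicontinuity of $I$ in Eq. (12) then gives

$$\mu_-(\omega)\le\liminf\mu(\nu_j,T_j)\le\limsup\mu(\nu_j,T_j)\le\mu_+(\omega).$$

Hence $\mu$ is continuous. The function $f$ is locally Lipschitz in $\nu$, and Eq. (11) forces $\partial_\nu f=\mu$ wherever the derivative exists. So $f$ is an integral of $\mu$, and the theorem is proved.

**Crossings are preempted.** Let $f_{\rm liq}$ and $f_{\rm sol}$ be the free energies of any two families of uniform states, both continuous and differentiable in $\nu$. Both are upper bounds on $f$. Suppose they cross at some $T>0$ with different slopes in $\nu$. If $f$ equalled their common value there, it would be tangent to both, which is impossible. So $f$ lies strictly below both on an open neighborhood of the crossing, and some other state is in equilibrium there.

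**Latent heat is confined to isotherms.** The free energy is concave in $T$, and a latent heat is a kink in that variable. Let $\mathcal J_\delta$ be the set of points at which $\partial_Tf$ jumps by at least $\delta$. Near any point $(\nu_0,T_0)$ the theorem gives

$$f(\nu_0+x,T_0+y)=f(\nu_0,T_0+y)+\mu(\nu_0,T_0)\,x+o(|x|)$$

as $(x,y)\to0$.

Fix $\varepsilon>0$ and suppose $|y|\ge\varepsilon|x|$. Consider the second difference of $f$ in temperature, centered at $T_0+y$ with step $|y|/2$. At filling $\nu_0$ it is $o(|y|)$, since one-sided derivatives exist at $T_0$. By the expansion above it is also $o(|y|)$ at $\nu_0+x$. A kink of size $\delta$ would make its magnitude at least $\delta|y|/2$. So $\mathcal J_\delta$ has a horizontal tangent at each of its accumulation points.

It follows that $\mathcal J_\delta$ is a countable union of Lipschitz graphs over subsets of the $\nu$ axis, each with zero derivative. Such graphs project onto null sets of the $T$ axis. Letting $\delta\to0$, we conclude:

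*For almost every $T>0$ there is no latent heat at any filling factor. Every connected set of points with latent heat lies on a single isotherm.*

**Comparison with the first-order phase diagram.** The boundaries in Figs. 6 and 7 of Ref. [3] are sloped or vertical except at their turning points. Our results show that no such segment is a line of latent heat or of chemical potential discontinuity at $T>0$. This holds however accurately the two free energies are computed, and for any fixed layer width.

At a crossing with unequal entropies, the slope $dT/d\nu=(\mu_{\rm liq}-\mu_{\rm sol})/(s_{\rm liq}-s_{\rm sol})$ vanishes exactly when the two chemical potentials agree. In Ref. [3] this happens at the tips near $\nu=1/m$, where the liquid freezes and remelts. These transitions are compatible with the theorem, in the same way as congruent melting in an alloy.

The theorem also excludes an upward jump of $\mu$. Any incompressibility cusp of the ground state energy is therefore rounded at every $T>0$. Reference [3] obtained this rounding for noninteracting quasiparticles.

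## 6. Summary

For Coulomb electrons in the lowest Landau level, we have shown that the chemical potential is continuous in filling factor and temperature whenever $T>0$. A striped trial state prevents two equilibrium states from having different chemical potentials, provided that charge can be transferred reversibly. The sum rule (21) shows that at positive temperature it always can. The Laughlin liquid therefore has no first-order freezing line other than, possibly, an isotherm.

The proof uses the unscreened $1/r$ tail, a positive temperature and the absence of disorder. It does not establish that the liquid actually freezes at a given filling, nor does it identify the states that replace a crossing. It also gives no bound on the width of the region they occupy, which phenomenological estimates [10] suggest is small.
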